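# A short proof that the first *n* measurable cardinals can be strongly compact with prescribed numbers of normal measures

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Magidor [M] showed that the least measurable cardinal can be strongly compact. Kimchi and Magidor extended this to the first $n$ measurable cardinals; see [AC] and [S] for proofs. Friedman and Magidor [FM] showed that a measurable cardinal $\kappa$ can carry any prescribed number $1\le\tau\le\kappa^{++}$ of normal measures, and Kaplan [K] found a proof without inner model theory. Apter, Kaplan and Poveda [AKP, Theorem 3.1] combined the two phenomena, extending results of Gitik–Kaplan and Goldberg–Woodin for $n=1$. Their theorem is the case $m_0=\dots=m_{n-1}=1$ of the following.

**Theorem 1.** *Assume GCH. Let $\kappa_0<\dots<\kappa_{n-1}$ be supercompact, with no measurable cardinal above $\kappa_{n-1}$. Let $m_i$ be the number of normal measures of Mitchell order $0$ on $\kappa_i$, and let $1\le\tau_i\le\kappa_i^{++}$ be cardinals. There is a cardinal-preserving generic extension satisfying GCH in which the $\kappa_i$ are the first $n$ measurable cardinals and the first $n$ strongly compact cardinals, and $\kappa_i$ carries exactly $m_i\cdot\tau_i$ normal measures.*

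### What is new

The contribution of this paper is a simpler proof. The only earlier proof I know is that of [AKP]. It uses three iterations for each $\kappa_i$: a Laver preparation, a splitting forcing, and an iteration adding nonreflecting stationary sets. Each has its own lifting argument and its own classification of normal measures. The last also needs a fusion argument with strategies, a second fusion argument for master conditions, a lift of a threefold iterated ultrapower, and Ketonen's theorem.

We use one iteration for each $\kappa_i$, count measures once, and lift one supercompactness embedding. Three changes make this possible.

1. **Supercompactness is never preserved.** We only produce a strong compactness measure in a further extension by a forcing of size $\kappa$. A short general lemma (Lemma 2) then yields one in the model we want. This lets us prepare, split and kill in the same iteration.
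2. **We kill measurability by shooting a club of non-inaccessibles.** This forcing is highly directed closed below any sufficiently long condition. No games or stationarity arguments are needed, and one density observation serves both fusion and master conditions.
3. **We stop short of the next measurable.** It suffices to make $\kappa_i$ strongly compact below $\kappa_{i+1}$. A sum of ultrafilters does the rest.

Several ideas are borrowed. Fusion for nonstationary supports comes from [FM]. The splitting of measures by atomic forcings, and its analysis by canonical functions, come from [K], where a key idea is credited to Ben-Neria. The count for $\tau=\kappa^{++}$ follows Kunen and Paris [KP]. Lemma 2 abstracts Magidor's method of composing a normal ultrapower with a supercompactness embedding (see [AC]). Dense directed closed sets are also used for master conditions in [AKP], and Sargsyan [S] earlier built Kimchi–Magidor models with indestructibility by an iterative construction. No lemma of [AKP] or [K] is assumed.

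### Conventions and quoted results

Stronger conditions are smaller, and posets have a top element. A poset is *${\le}\gamma$-directed closed* if every directed subset of size at most $|\gamma|$ has a lower bound. "Adds no $\gamma$-sequences" refers to sequences of ordinals. A cardinal $\kappa$ is *$\lambda$-strongly compact* if there is a fine $\kappa$-complete ultrafilter on $\mathcal P_\kappa(\lambda)$. A normal measure has *order $0$* if it does not contain the set of measurable cardinals. Every measurable cardinal carries such a measure.

We quote three classical theorems.

* **Laver [L].** If $\kappa$ is supercompact, there is $\ell:\kappa\to V_\kappa$ such that for every set $x$ and every $\mu\ge\kappa$ there is $j:V\to M$ with critical point $\kappa$, $j(\kappa)>\mu$, ${}^\mu M\subseteq M$ and $j(\ell)(\kappa)=x$.
* **Lévy–Solovay [LS].** After forcing of size less than an inaccessible $\kappa$, the normal measures on $\kappa$ are exactly those generated by ground model normal measures. By the same standard argument, such forcing preserves the supercompactness of $\kappa$.
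* **Hamkins [H].** Suppose $A$ is nontrivial, $|A|<\gamma$, and $\dot B$ is forced to be ${\le}\gamma$-strategically closed (a dense ${\le}\gamma$-directed closed subset suffices). If $W$ is a normal measure on a cardinal above $\gamma$ in an extension by $A*\dot B$, then $W\cap V$ is a normal measure in $V$.

We also use two textbook facts [C]. An embedding $j$ lifts to generic extensions when $j[G]$ is contained in the generic on the target side. If ${}^\mu M\subseteq M$ and $G$ is $V$-generic for a poset in $M$ that has size at most $\mu$ or adds no $\mu$-sequences, then $M[G]$ is closed under $\mu$-sequences in $V[G]$.

## 2. Good posets and descent

Call a condition *$\gamma$-safe* if the poset below it is ${\le}\gamma$-directed closed. Safety persists when the condition is strengthened or $\gamma$ is decreased. A directed set of size at most $|\gamma|$ that contains a $\gamma$-safe condition has a lower bound. Call a poset *$\alpha$-good* if for every $\gamma<\alpha$ the $\gamma$-safe conditions are dense.

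Let $\delta$ be an infinite cardinal and let $\alpha>\delta$ be inaccessible. Let $\mathbb C(\delta,\alpha)$ consist of the closed bounded subsets of $\alpha$ that lie above $\delta$ and contain no inaccessible cardinal, ordered by end-extension.

A condition with maximum above $\gamma$ is $\gamma$-safe. Indeed, a directed set below it is a chain. If the chain has size at most $|\gamma|$ and no longest member, then the supremum $\sigma$ of its union satisfies $\operatorname{cf}\sigma\le\gamma<\sigma<\alpha$. So adding $\sigma$ to the union gives a lower bound.

Thus $\mathbb C(\delta,\alpha)$ is $\alpha$-good and ${\le}\delta$-directed closed. It has size $\alpha$ and adds no sequences of length less than $\alpha$, so it preserves cardinals and GCH. It makes $\alpha$ non-Mahlo, and $\alpha$ stays non-Mahlo in all further extensions.

**Lemma 2 (Descent).** *Let $\kappa$ be measurable with $2^\kappa=\kappa^+$, let $\lambda\ge\kappa$, and let $Q$ be a $\kappa$-good poset of size $\kappa$. Suppose $Q$ forces that $\dot F$ is a fine ultrafilter on the algebra $\mathcal P(\mathcal P_\kappa(\lambda))^V$, closed under intersections of sequences from $V$ of length less than $\kappa$. Then $\kappa$ is $\lambda$-strongly compact in $V$.*

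*Proof.* Let $e:V\to N$ be the ultrapower by a normal measure on $\kappa$. In $N$, the poset $e(Q)$ has a $\kappa$-safe condition. This condition is $\kappa$-safe in $V$, since ${}^\kappa N\subseteq N$. The model $N$ contains at most $(2^\kappa)^\kappa=\kappa^+$ subsets of $e(Q)$. Meeting the dense ones in turn below the safe condition, we build an $N$-generic filter $g\in V$. Then
$$\{X\subseteq\mathcal P_\kappa(\lambda): e(X)\in e(\dot F)^g\}$$
is an ultrafilter in $V$. It is fine because $e(\dot F)^g$ is fine. It is $\kappa$-complete because, for $\gamma<\kappa$, the sequence $\langle e(X_\xi):\xi<\gamma\rangle=e(\langle X_\xi:\xi<\gamma\rangle)$ belongs to $N$ and has intersection $e(\bigcap_\xi X_\xi)$. ∎

## 3. Iterating good posets

A set of ordinals is *thin* if it is nonstationary in every inaccessible cardinal. A union of at most $|\gamma|$ thin sets, all lying above $\gamma$, is thin.

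A *good iteration* $P=P_\theta$ is given by a set $S\subseteq\theta$ of inaccessible cardinals, called *stages*, and $P_\beta$-names $\dot Q_\beta$ for $\beta\in S$, subject to the following.

* A condition in $P_\alpha$ is a function $p$ with thin domain contained in $S\cap\alpha$, such that $\Vdash_{P_\beta}p(\beta)\in\dot Q_\beta$ for all $\beta\in\operatorname{dom}p$. We identify names that are forced to be equal, using representatives of least rank.
* $q\le p$ means that $\operatorname{dom}q\supseteq\operatorname{dom}p$ and $q{\restriction}\beta\Vdash q(\beta)\le p(\beta)$ for all $\beta\in\operatorname{dom}p$.
* For each stage $\beta$, the poset $\dot Q_\beta$ is forced to be $\beta$-good, and $|P_\alpha|<\beta$ for all $\alpha<\beta$.

Write $q\le^*p$ if $q\le p$ and each inequality $q(\beta)\le p(\beta)$ is forced by the trivial condition. Call $p$ *termwise $\gamma$-safe* if the trivial condition forces each $p(\beta)$ to be $\gamma$-safe. A condition with domain above $\gamma$ has a termwise $\gamma$-safe $\le^*$-extension with the same domain.

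Let $G$ denote a generic for $P$, and let $G_\alpha=G\cap P_\alpha$. Write $p^{>\alpha}=p{\restriction}(\alpha,\theta)$ and $T_\alpha=\{p^{>\alpha}:p\in P\}$. In $V[G_{\alpha+1}]$, order $T_\alpha$ by setting $q\le p$ if $r\cup q\le r\cup p$ for some $r\in G_{\alpha+1}$. This is the usual quotient, so $P$ is equivalent to $P_{\alpha+1}*\dot T_\alpha$.

**Lemma 3 (Closure).** *Let $\alpha<\theta$, and let $\gamma$ be less than every stage above $\alpha$. Suppose $P_{\alpha+1}$ forces that $\dot D\subseteq T_\alpha$ is a directed set of at most $|\gamma|$ termwise $\gamma$-safe conditions. Then some $q\in T_\alpha$ is forced to be a lower bound of $\dot D$. Hence, in $V[G_{\alpha+1}]$, the termwise $\gamma$-safe conditions form a dense ${\le}\gamma$-directed closed subset of $T_\alpha$.*

*Proof.* There are at most $|P_{\alpha+1}|\cdot|\gamma|$ possible members of $\dot D$, so the union $d$ of their domains is thin. For $\beta\in d$, let $q(\beta)$ name a lower bound of
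$$D_\beta=\{p(\beta)^{G_\beta}:p\in D,\ \beta\in\operatorname{dom}p\}$$
if there is one, and the top element otherwise.

We show by induction on $\beta\le\theta$ that $r\cup(q{\restriction}\beta)\le r\cup(p{\restriction}\beta)$ whenever $r\Vdash p\in\dot D$. Only the step from $\beta\in d$ to $\beta+1$ needs an argument. If $q{\restriction}\beta\in G_\beta$, the induction hypothesis gives $p{\restriction}\beta\in G_\beta$ for all $p\in D$. So $D_\beta$ is directed. It consists of at most $|\gamma|$ many $\gamma$-safe conditions, so it has a lower bound, as required. ∎

Taking $\gamma=\alpha$ gives:

$$\text{every $\alpha$-sequence of ordinals in $V[G]$ belongs to $V[G_{\alpha+1}]$.}\tag{1}$$

In particular, if $\theta$ is inaccessible and $|P_\alpha|<\theta$ for all $\alpha<\theta$, then $\theta$ remains inaccessible.

Suppose $\theta$ is inaccessible. Say that a club $C\subseteq\theta$ *guards* $p$ if, for every $\alpha\in C$, we have $\alpha\notin\operatorname{dom}p$ and $p^{>\alpha}$ is termwise $\alpha^+$-safe. Here $\alpha^+$ is computed in $V$.

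*Every $p$ has a guarded $\le^*$-extension with the same domain.* To see this, take a club $C$ disjoint from $\operatorname{dom}p$. For $\beta\in\operatorname{dom}p$ we have $\sup(C\cap\beta)<\beta$, so we can strengthen $p(\beta)$ to be $(\sup(C\cap\beta))^+$-safe.

**Lemma 4 (Fusion).** *Let $\theta$ be inaccessible. For $\alpha<\theta$, let $\dot D_\alpha$ be a $P_{\alpha+1}$-name for a dense open subset of $T_\alpha$. For every $p\in P$ there are $q\le p$ and a club $C\subseteq\theta$ such that $\Vdash_{P_{\alpha+1}}q^{>\alpha}\in\dot D_\alpha$ for all $\alpha\in C$.*

*Proof.* First, every $s\in T_\alpha$ has a $\le^*$-extension in $T_\alpha$ that is forced into $\dot D_\alpha$. Lemma 3, applied to a name for a singleton, gives $s'$ that is forced to extend $s$ and to lie in $\dot D_\alpha$. For $\beta\in\operatorname{dom}s$, replace $s'(\beta)$ by a name for "$s'(\beta)$ if this extends $s(\beta)$, and $s(\beta)$ otherwise". The result is equivalent to $s'$ and is $\le^*s$.

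For $i<\theta$ we choose an ordinal $\alpha_i$, a condition $p_i\in T_{\alpha_i}$, and a club $C_i\subseteq(\alpha_i,\theta)$ guarding $p_i$, so that $p_i\le^*p_k^{>\alpha_i}$ for $k<i$. Start with $\alpha_0=0$ and a guarded $p_0\le^*p$. For $i>0$ let
$$\alpha_i=\min\bigcap_{k<i}C_k.$$
The sequence of the $\alpha_i$ is increasing and continuous, so $i\le\alpha_i$. The conditions $p_k^{>\alpha_i}$, for $k<i$, are $\le^*$-decreasing and termwise $\alpha_i$-safe, and the union of their domains is thin. So they have a $\le^*$-lower bound, formed coordinate by coordinate. Strengthen it in $\le^*$ to be forced into $\dot D_{\alpha_i}$, and then to be guarded. This is $p_i$.

Let $q=\bigcup_{i<\theta}p_i{\restriction}\alpha_{i+1}$ and $C=\{\alpha_i:0<i<\theta\}$. The domain of $q$ misses $C$. It is thin, since each inaccessible $\rho\le\theta$ is either a limit point of $C$ or lies in some $(\alpha_i,\alpha_{i+1}]$.

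If $\beta\in\operatorname{dom}p_i$, then $\beta\notin C_i$, so $\alpha_k<\beta<\alpha_{k+1}$ for some $k\ge i$, and $q(\beta)=p_k(\beta)$. Hence $q^{>\alpha_i}\le^*p_i$ for all $i$, and $q$ and $C$ are as required. ∎

**Lemma 5.** *Assume GCH. If every $\dot Q_\beta$ is forced to preserve cardinals and GCH, then $P$ preserves cardinals and GCH.*

*Proof.* We use induction on $\theta$. The only nontrivial case is that $\theta$ is a limit of stages. Then $|P_\alpha|<\theta$ for $\alpha<\theta$, and $|P|\le\theta^+$. By (1) and induction, cardinals up to $\theta$ and GCH below $\theta$ are preserved. By the size of $P$, so are cardinals above $\theta^+$ and GCH from $\theta^+$ on. It remains to show that $V[G]$ has at most $(\theta^+)^V$ subsets of $\theta$. By Cantor's theorem, this also shows that $\theta^+$ is preserved.

Let $\mathcal N\in V$ be the set of all nice $P_{\alpha+1}$-names for subsets of $\alpha$, for $\alpha<\theta$. It has size $\theta$. By (1), every $X\subseteq\theta$ in $V[G]$ can be written as
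$$X=\bigcup\{\dot x^G:\dot x\in A\}\quad\text{for some }A\subseteq\mathcal N.\tag{2}$$
If $\gamma=\operatorname{cf}^V\theta<\theta$, we can take $A$ of size at most $\gamma$. Then $A\in V[G_{\gamma+1}]$ by (1).

If $\theta$ is regular, we can take $A\in V$. Indeed, fix a name $\dot X$ for $X$. Apply Lemma 4 to the sets of conditions in $T_\alpha$ that decide $\dot X\cap\alpha$, which are dense by Lemma 3. By density we obtain $q\in G$ and a club $C$. For each $\alpha\in C$, put into $A$ a nice name for the value decided by $q^{>\alpha}$.

In either case there are only $\theta^+$ possibilities for $A$. ∎

## 4. The forcing for one cardinal

Assume GCH. Let $\alpha<\lambda$ be infinite cardinals, with $\lambda$ a successor cardinal. Say that a poset $R$ *clears* $(\alpha,\lambda]$ if:

* $|R|\le\lambda$, and $R$ is ${\le}\alpha$-directed closed;
* $R$ preserves cardinals and GCH;
* $R$ makes every measurable cardinal in $(\alpha,\lambda]$ non-Mahlo.

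**Proposition 6.** *Assume GCH. Let $\kappa$ be supercompact, let $\delta<\kappa$ be an infinite cardinal, and let $1\le\tau\le\kappa^{++}$ be a cardinal. There is a good iteration $P$ of length $\kappa$ and size at most $\kappa^+$ with the following properties.*

**(a)** *$P$ preserves cardinals and GCH, adds no $\delta^+$-sequences, and leaves no measurable cardinal in $(\delta,\kappa)$.*

**(b)** *There is a club $E\subseteq\kappa$ of cardinals such that, for singular $\rho\in E$, the poset $P_\rho$ clears $(\delta,\rho^+]$ and the rest of $P$ adds no $\rho^+$-sequences.*

**(c)** *Each normal measure of order $0$ on $\kappa$ extends to exactly $\tau$ normal measures in $V[G]$. There are no other normal measures on $\kappa$ in $V[G]$.*

**(d)** *If $P$ forces that $\dot R$ clears $(\kappa,\lambda]$, then $P*\dot R$ forces that $\kappa$ is $\lambda$-strongly compact.*

### Construction

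Fix a Laver function $\ell$. Put $t(\alpha)=\min(\tau,\alpha)$ if $\tau\le\kappa$, and $t(\alpha)=\alpha^+$ if $\tau=\kappa^+$.

We define the stages, the iterands, and cardinals $\lambda_\alpha<\kappa$ by recursion. An inaccessible $\alpha\in(\delta,\kappa)$ is a stage if $\alpha>\lambda_\beta$ for all earlier stages $\beta$. The iterand $Q_\alpha$ is computed in $V[G_\alpha]$.

* **If $\alpha$ is not measurable in $V$,** put $\lambda_\alpha=\alpha$. If $\alpha$ is the first stage or $\tau=\kappa^{++}$, let $Q_\alpha=\operatorname{Add}(\alpha^+,1)$. Otherwise let $Q_\alpha$ consist of a top element above the antichain $t(\alpha)$, so that it just chooses an ordinal below $t(\alpha)$.
* **If $\alpha$ is measurable in $V$,** check whether $\ell(\alpha)$ is a pair $(\dot R,\lambda)$ such that $P_\alpha$ forces that $\dot R$ clears $(\alpha,\lambda]$. If so, put
$$Q_\alpha=R\times\mathbb C(\delta,\alpha),\qquad\lambda_\alpha=\lambda.$$
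If not, put $Q_\alpha=\mathbb C(\delta,\alpha)$ and $\lambda_\alpha=\alpha$.

Inductively, by (1) and Lemma 5, $P_\alpha$ preserves cardinals, GCH and the inaccessibility of the stage $\alpha$. So $Q_\alpha$ is $\alpha$-good and ${\le}\delta$-directed closed, and it preserves cardinals and GCH. Its size is at most $\lambda_\alpha^+$, which is below the next stage. Thus the iteration is good.

Every inaccessible in $(\delta,\kappa)$ closed under $\alpha\mapsto\lambda_\alpha$ is a stage, so the stages are unbounded in $\kappa$. Also $P_\alpha\in V_\kappa$ for $\alpha<\kappa$, and $|P_\rho|\le\rho^+$ whenever $\rho$ is a stage or a limit of stages.

Each measurable $\mu\in(\delta,\kappa)$ of $V$ is either a stage or lies in $(\alpha,\lambda_\alpha]$ for some stage $\alpha$. In the second case it is still measurable in $V[G_\alpha]$, by Lévy–Solovay. In both cases,

$$\mu\text{ is not Mahlo in }V[G_{\mu+1}].\tag{3}$$

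### Proof of (a) and (b)

Lemma 5 and (1) give the first two assertions of (a). Let $\alpha_0$ be the first stage, which is the least inaccessible above $\delta$. Then $P_{\alpha_0+1}$ is nontrivial of size $\alpha_0^+$, and $T_{\alpha_0}$ has a dense ${\le}\alpha_0^{++}$-directed closed subset. Any measurable cardinal of $V[G]$ above $\delta$ is Mahlo in $V$, so it exceeds $\alpha_0^{++}$. By Hamkins' theorem its normal measures restrict to normal measures in $V$. Together with (3), this proves (a).

For (b), let $E$ be the set of limits of stages below $\kappa$, and let $\rho\in E$ be singular. Every condition is termwise $\delta$-safe, so $P_\rho$ is ${\le}\delta$-directed closed by Lemma 3 with $\alpha=0$. By Lemma 5 and (3), it clears $(\delta,\rho^+]$. Since $P_\rho=P_{\rho^++1}$, the last assertion follows from (1).

### A remark on embeddings

Suppose $j:V\to M$ has critical point $\kappa$ and ${}^\kappa M\subseteq M$. Then $j(P)_\kappa=P$, and $\kappa$ is a stage of $j(P)$. Write $T$ for the tail of $j(P)$ above $\kappa$. Since $\kappa\in j(C)$ for every club $C\subseteq\kappa$, we have
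$$j(p)=p\cup j(p)^{>\kappa}\qquad(p\in P).$$
So, given any generic for $j(P)_{\kappa+1}$ extending $G$, the set $\{j(p)^{>\kappa}:p\in G\}$ is directed in $T$. Any generic for $T$ containing this set yields a lift of $j$ to $V[G]$.

### Proof of (c)

Let $W$ be a normal measure on $\kappa$ in $V[G]$. We saw that $W\cap V$ is a normal measure in $V$. Since $W$ concentrates on Mahlo cardinals, (3) shows that $W\cap V$ has order $0$.

Now fix a normal measure $U\in V$ on $\kappa$ of order $0$, with ultrapower $j:V\to M$. Then $\kappa$ is a nonmeasurable stage of $j(P)$. Let $Q\in M[G]$ be its iterand, and let $h\in V[G]$ be any $Q$-generic filter over $M[G]$.

The set $\{j(p)^{>\kappa}:p\in G\}$ generates a $T$-generic filter $K$ over $M[G][h]$. Indeed, a name in $M$ for a dense open subset of $T$ has the form $\dot D=j(\langle\dot D_\alpha:\alpha<\kappa\rangle)(\kappa)$, with the $\dot D_\alpha$ as in Lemma 4. That lemma gives $q\in G$ such that $j(q)^{>\kappa}$ is forced into $\dot D$.

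So $j$ lifts in $V[G]$ to $j_h:V[G]\to M[G][h][K]$, and
$$W_h=\{X\subseteq\kappa:\kappa\in j_h(X)\}$$
is a normal measure extending $U$. Every element of the target model has the form $j_h(f)(\kappa)$, so $j_h$ is the ultrapower map of $W_h$. Thus $W_h$ determines $j_h(G)$, and hence $h$. Distinct filters $h$ therefore give distinct measures.

*Case $\tau=\kappa^{++}$.* Every subset of $\kappa$ in $V[G]$ has the form (2) with $A\in V_{\kappa+1}\subseteq M$, and so lies in $M[G]$. Hence $Q=\operatorname{Add}(\kappa^+,1)^{V[G]}$. The model $M[G]$ contains at most $|j(\kappa)|=\kappa^+$ dense subsets of $Q$. Build a binary tree of conditions of height $\kappa^+$, splitting into incompatible conditions and meeting one dense set at each successor level. Its branches give $2^{\kappa^+}=\kappa^{++}$ generics $h$. By GCH there cannot be more than $\kappa^{++}$ measures.

*Case $\tau\le\kappa^+$.* Here $Q$ chooses an ordinal below $j(t)(\kappa)=\tau$, so there are exactly $\tau$ filters $h$. We show that every normal $W\supseteq U$ is some $W_h$.

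For $W$-almost all $\alpha$, the generic $G$ chooses an ordinal $g(\alpha)<t(\alpha)$ at stage $\alpha$. Let $\eta=[g]_W<[t]_W=\tau$. Take a well-order $w\in V$ of a subset of $\kappa$ with order type $\eta$, and put $f(\alpha)=\operatorname{otp}(w{\restriction}\alpha)$. By normality $[f]_U=[f]_W=\eta$, so $f$ and $g$ agree on a set in $W$.

Let $h$ be the filter choosing $\eta$. Then $j_h(G)$ is generated by the conditions $j(p)\cup\{(\kappa,\check\eta)\}$ for $p\in G$. If $\dot X^G\in W_h$, one of these conditions forces $\kappa\in j(\dot X)$. By Łoś's theorem, suppressing checks,
$$p\cup\{(\alpha,f(\alpha))\}\Vdash\alpha\in\dot X$$
for $U$-almost all $\alpha$. For $W$-almost all $\alpha$ this condition belongs to $G$. So $\dot X^G\in W$. Thus $W_h\subseteq W$, and the two are equal.

### Proof of (d)

Choose $j:V\to M$ with critical point $\kappa$ such that
$$j(\kappa)>\lambda^+,\qquad{}^{\lambda^+}M\subseteq M,\qquad j(\ell)(\kappa)=(\dot R,\lambda).$$
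Then $\kappa$ is measurable in $M$. For every generic $G$, the model $M[G]$ is closed under $\lambda^+$-sequences in $V[G]$, so the two have the same $H_{\lambda^{++}}$. Under GCH, this structure determines whether a poset of size at most $\lambda$ clears $(\kappa,\lambda]$. Hence the iterand of $j(P)$ at $\kappa$ is $R\times\mathbb C$, where $\mathbb C=\mathbb C(\delta,\kappa)^{V[G]}$, and the next stage is above $\lambda^+$.

Let $H$ be $R$-generic over $V[G]$, and let $c$ be any $\mathbb C$-generic over $V[G][H]$. Put $V'=V[G][H][c]$ and $M'=M[G][H][c]$. Then $M'$ is closed under $\lambda^+$-sequences in $V'$. We lift $j$ in two steps by forcing over $V'$.

First, the set
$$\{j(p)^{>\kappa}:p\in G\text{ is guarded}\}$$
belongs to $M'$, is directed, and has size at most $\kappa^+$. Its members are termwise $\kappa^+$-safe, since $\kappa\in j(C)$ for any guarding club $C$. By Lemma 3 it has a lower bound in $T$. Let $K$ be $T$-generic over $V'$ and contain this bound. Guarded conditions are dense, so $j$ lifts to $j:V[G]\to M'[K]$.

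By Lemma 3 again, $T$ has a dense subset that is ${\le}\lambda^+$-directed closed in $M'$, and hence in $V'$. So $K$ adds no $\lambda^+$-sequences, and $M'[K]$ is closed under $\lambda^+$-sequences in $V'[K]$.

Second, $j(R)$ is ${\le}\lambda^+$-directed closed in $M'[K]$, and hence in $V'[K]$. So $j[H]$ has a lower bound. Let $L$ be $j(R)$-generic over $V'[K]$ and contain this bound. Then $L$ adds no $\lambda^+$-sequences, and $j$ lifts to $j:V[G][H]\to M'[K][L]$.

Now let
$$F=\{X\in\mathcal P(\mathcal P_\kappa(\lambda))^{V[G][H]}:j[\lambda]\in j(X)\}.$$
This is a fine ultrafilter on the displayed algebra, closed under intersections of sequences from $V[G][H]$ of length less than $\kappa$. By GCH the algebra has size $\lambda^+$, so $F\in V'=V[G][H][c]$. Since $c$ was arbitrary, $\mathbb C$ forces over $V[G][H]$ that such an $F$ exists.

Finally, $R$ adds no subsets of $\kappa$. So in $V[G][H]$ the cardinal $\kappa$ is measurable, by (c), and $\mathbb C$ is still $\kappa$-good of size $\kappa$. Lemma 2, applied in $V[G][H]$, shows that $\kappa$ is $\lambda$-strongly compact there. This proves Proposition 6. ∎

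## 5. Proof of Theorem 1

Put $\kappa_{-1}=\omega$. Force with
$$P^0*\dot P^1*\dots*\dot P^{n-1},$$
where $\dot P^i$ is forced to be the poset of Proposition 6 for $(\delta,\kappa,\tau)=(\kappa_{i-1},\kappa_i,\tau_i)$. Let $N_i$ be the model after the first $i$ factors.

The proposition applies at each step. By (a), $N_i$ has the same cardinals as $V$ and satisfies GCH. By Lévy–Solovay, $\kappa_i$ is supercompact in $N_i$ and has exactly $m_i$ normal measures of order $0$ there.

By (a) and (c), in $N_{i+1}$ the cardinal $\kappa_i$ is the least measurable above $\kappa_{i-1}$ and carries exactly $m_i\cdot\tau_i$ normal measures. Later factors add no $\kappa_i^+$-sequences, so this remains true in $N_n$. Strongly compact cardinals are measurable, so it remains only to show that each $\kappa_i$ is strongly compact in $N_n$. We use downward induction.

By Lévy–Solovay, it is forced that there are no measurable cardinals above $\kappa_{n-1}$. So the trivial poset clears $(\kappa_{n-1},\lambda]$ for every successor cardinal $\lambda>\kappa_{n-1}$. By (d), $\kappa_{n-1}$ is strongly compact.

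Let $i<n-1$ and work over $N_i$. Since $|P^i|<\kappa_{i+1}$, some club of $\kappa_{i+1}$ in $N_i$ is forced to be contained in the club given by (b) for $\dot P^{i+1}$. For each singular $\rho$ in this club, $P^i$ forces that $\dot P^{i+1}_\rho$ clears $(\kappa_i,\rho^+]$. By (d), $\kappa_i$ is $\rho^+$-strongly compact after $P^i*\dot P^{i+1}_\rho$. The remaining forcing adds no $\rho^+$-sequences, and $|\mathcal P_{\kappa_i}(\rho^+)|=\rho^+$, so this persists to $N_n$.

Now work in $N_n$ and fix $\lambda\ge\kappa_{i+1}$. The cardinals $\rho$ above are unbounded in $\kappa_{i+1}$. So for each $x\in\mathcal P_{\kappa_{i+1}}(\lambda)$ there is a fine $\kappa_i$-complete ultrafilter $F_x$ on $\mathcal P_{\kappa_i}(x)$. By induction there is a fine $\kappa_{i+1}$-complete ultrafilter $F$ on $\mathcal P_{\kappa_{i+1}}(\lambda)$. Then
$$\bigl\{X\subseteq\mathcal P_{\kappa_i}(\lambda):\{x:X\cap\mathcal P_{\kappa_i}(x)\in F_x\}\in F\bigr\}$$
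is a fine $\kappa_i$-complete ultrafilter. Hence $\kappa_i$ is strongly compact. ∎

## References

[AC] A. W. Apter and J. Cummings, *Identity crises and strong compactness*, J. Symbolic Logic 65 (2000), 1895–1910.

[AKP] A. W. Apter, E. Kaplan and A. Poveda, *The number of measures on very large measurable cardinals*, arXiv:2603.11710 (2026).

[C] J. Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer, 2010, 775–883.

[FM] S.-D. Friedman and M. Magidor, *The number of normal measures*, J. Symbolic Logic 74 (2009), 1069–1080.

[H] J. D. Hamkins, *Gap forcing*, Israel J. Math. 125 (2001), 237–252.

[K] E. Kaplan, *The number of normal measures, revisited*, arXiv:2507.20466 (2025).

[KP] K. Kunen and J. B. Paris, *Boolean extensions and measurable cardinals*, Ann. Math. Logic 2 (1971), 359–377.

[L] R. Laver, *Making the supercompactness of κ indestructible under κ-directed closed forcing*, Israel J. Math. 29 (1978), 385–388.

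[LS] A. Lévy and R. M. Solovay, *Measurable cardinals and the continuum hypothesis*, Israel J. Math. 5 (1967), 234–248.

[M] M. Magidor, *How large is the first strongly compact cardinal? or a study on identity crises*, Ann. Math. Logic 10 (1976), 33–57.

[S] G. Sargsyan, *On the indestructibility aspects of identity crisis*, Arch. Math. Logic 48 (2009), 493–513.
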